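\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.2cm, a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{\textbf{Remark}}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand\E{\mathbb E}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cH{\mathcal H}
\newcommand\cD{\mathcal D}
\newcommand\cC{\mathcal C}
\newcommand\fa{\mathfrak a}
\newcommand\fc{\mathfrak c}
\newcommand\fd{\mathfrak d}
\newcommand\fh{\mathfrak h}
\newcommand\fz{\mathfrak z}
\newcommand\w{\mathbf w}
\newcommand\p{\partial}

\title{Stationary states of the harmonic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A60, 82C05, 60G15, 37A30}
\keywords{Harmonic chain, stationary states, Gaussian random waves, joinings, slow entropy}

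\begin{document}

\begin{abstract}
We study probability measures on the infinite harmonic chain that are invariant under both the translations and the dynamics. We prove that an ergodic measure of this kind is Gaussian as soon as its two-point function decays at some power rate. It is in fact enough that the spectral measure gives no mass to sets of Hausdorff dimension zero. No mixing, entropy or higher moment condition is imposed. In particular the Gibbs state is the only ergodic stationary state with the thermal covariance.
\end{abstract}

\maketitle

The subject of this paper is the infinite harmonic chain
\begin{equation}\ddot q_{n}=-\sum_{j\in\Z}V(n-j)q_{j},\qquad n\in\Z.\label{chain}\end{equation}
Here $V$ is real, even and finitely supported, and $\hat V(k)=\sum_{n}V(n)e^{ink}\geq0$. We assume that
\begin{equation}\text{the support of $V$ generates $\Z$, and $\hat V$ is not the square of a polynomial in $e^{\pm ik}$.}\label{hyp}\end{equation}
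The standard example is the nearest neighbour chain, $\hat V(k)=m^{2}+2-2\cos k$, which may be pinned ($m>0$) or unpinned ($m=0$). A stationary state is a probability measure on configurations that is invariant under lattice translations and under the flow of \eqref{chain}. It is called ergodic if it is ergodic for the joint action of $G=\Z\times\R$.

The chain conserves the energy at every wave number, so it has a Gaussian stationary state for every energy spectrum \cite{LL,SL}. These are its generalised Gibbs states, and they are the local equilibria in its hydrodynamic description \cite{DPST}. The ergodic problem for the chain asks whether there are other stationary states with decaying correlations. For infinite Hamiltonian systems problems of this type have mostly been treated after adding noise to the dynamics, as in Fritz-Funaki-Lebowitz \cite{FFL}. For the deterministic chain the closest results known to us are those of Boldrighini-Pellegrinotti-Triolo \cite{BPT} and Dudnikova-Komech-Spohn \cite{DKS}. They prove convergence to a Gaussian state from initial measures that satisfy a quantitative strong mixing condition, and so a stationary state that mixes in this sense is Gaussian. Such a condition constrains correlations of every order. We show that a weak condition on the two-point function is enough.

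By a \emph{system} we mean an ergodic measure preserving action $T$ of $G$ on a standard probability space $(X,\mu)$. The spectral measure $\sigma_{f}$ of $f\in L^{2}(\mu)$ is defined by
$$\langle f\circ T_{(n,t)},f\rangle=\int e^{i(kn+\tau t)}d\sigma_{f}(k,\tau),$$
and its marginal in $k$ is the \emph{spatial spectral measure}. We call $f$ a \emph{solution} if $q_{n}(t)=f\circ T_{(n,t)}$ satisfies \eqref{chain}. Equivalently $\sigma_{f}$ is carried by the curve
$$\Sigma=\{(k,\tau)\in(\R/2\pi\Z)\times\R:\tau^{2}=\hat V(k)\}.$$

\begin{thm}\label{thm:main}
Assume \eqref{hyp}. In any system, the real solutions whose spatial spectral measures vanish on all sets of Hausdorff dimension zero form a centred Gaussian family.
\end{thm}

Suppose the Fourier coefficients of a positive measure on the circle are $O(|n|^{-\beta})$ with $0<\beta<1$. Testing against the Fej\'er kernel shows that intervals of length $r$ have measure $O(r^{\beta})$. So Theorem \ref{thm:main}, applied to the centred coordinates, gives the following.

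\begin{thm}\label{thm:states}
Consider the nearest neighbour chain in the variables $p_{n}=\dot q_{n}$ and $r_{n}$, where $r_{n}=q_{n}$ if $m>0$ and $r_{n}=q_{n+1}-q_{n}$ if $m=0$. Suppose an ergodic stationary state has finite second moments and
$$|\mathrm{Cov}(p_{0},p_{n})|+|\mathrm{Cov}(r_{0},r_{n})|=O(|n|^{-\beta})$$
for some $\beta>0$. Then it is Gaussian. In particular an ergodic stationary state with the mean and covariance of a Gibbs state is that Gibbs state.
\end{thm}

\begin{rmk}
Ergodicity is needed, since mixtures of Gaussian states are stationary. Some condition on the spectrum is needed as well, since a plane wave with a uniformly distributed phase is ergodic. Continuous spectral measures carried by sets of dimension zero lie between this example and Theorem \ref{thm:main}, and we do not decide that case.
\end{rmk}

Theorem \ref{thm:main} may be compared with the theorem of Foia\c{s}-Str\u{a}til\u{a} \cite{FS}, that an ergodic process with a continuous spectral measure on a Kronecker set is Gaussian. There translations approximate arbitrary changes of phase, which cannot happen when the covariance decays. Nor is dispersion alone sufficient. The theta process of Cellarosi-Marklof \cite{CM} gives non-Gaussian stationary solutions of the free Schr\"odinger equation on the line. Similarly the random lattices of Kallenberg \cite{Ka} give stationary states of the ideal gas that are not mixtures of Poisson states. A proof must therefore distinguish $\Sigma$ from a parabola. Ours does so in Lemma \ref{lem:units}.

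The proof is by contradiction. In Section \ref{sec:ext} we replace a non-Gaussian solution by one that is extremal for a variational problem. The linearised Euler-Lagrange equation is a Hilbert-Schmidt perturbation of the identity, which forces the symmetries of the system to form a Lie group. The mechanism resembles the rank bounds for design matrices of \cite{BDYW}. Two nearby orbits can then separate only by shearing along this group, as in Ratner's work \cite{Ra}. In Section \ref{sec:der} we determine the possible shears. In Section \ref{sec:count} we count orbit segments, in the spirit of the slow entropy of Katok-Thouvenot \cite{KT}, and find too few to support a spectrum of positive dimension. The analytic lemmata are proved in Section \ref{sec:tech}.

Throughout, $\norm{\cdot}$ is the $L^{2}$ norm and $\chi(D)$ is the spectral multiplier with symbol $\chi$. In a self-joining of $X$, primes denote the copies of a function on the second and third coordinates.

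\section{Extremal waves}\label{sec:ext}

Assume from now on that Theorem \ref{thm:main} fails. The solutions in its statement form a vector space, so one of them, $f$, is not a centred Gaussian variable. The points at which a measure has lower local dimension zero form a set of Hausdorff dimension zero, and $L^{2}$ limits of centred Gaussian variables are centred Gaussian. After applying a spectral projection and multiplying by a constant we may therefore assume that $\E e^{if}\neq e^{-\norm{f}^{2}/2}$, and that $\lambda=\sigma_{f}$ has the following two properties. First,
\begin{equation}\lambda\{|k-k_{0}|\leq r\}\leq Cr^{\alpha}\quad\text{for all $k_{0}$ and $r$}\label{frost}\end{equation}
with some $0<\alpha<1$. Second, $\lambda$ is carried by a finite union $\Sigma_{0}\subset\Sigma$ of disjoint short closed arcs on which $\tau\neq0$ and $d^{2}\tau/dk^{2}\neq0$. On $\Sigma_{0}$ we write
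$$v=\frac{d\tau}{dk}=\frac{\hat V'(k)}{2\tau}.$$

In any system $X$, a \emph{wave} is a function in $L^{2}$ whose spectral measure is absolutely continuous with respect to $\lambda$. Let $\cH=\cH(X)$ be the space of waves and $P$ the orthogonal projection onto it. The multiplier $v$ is bounded on $\cH$ and has no eigenvectors. In Lemma \ref{lem:prod} we show that
\begin{equation}f_{1}\otimes\bar f_{2}\mapsto f_{1}\bar f_{2}-\E[f_{1}\bar f_{2}]\quad\text{is bounded from $\cH\otimes\overline{\cH}$ to $L^{2}$,}\label{prod}\end{equation}
uniformly in the system. In particular all waves satisfy $\norm{f_{1}}_{L^{4}}\leq C\norm{f_{1}}$.

\begin{prop}\label{prop:ext}
There are a system, a real wave $w\neq0$ in it, a function $F(s)=\mathrm{Re}(\gamma e^{is})$, a number $\epsilon>0$ and a multiplier $0\leq\chi\leq1/\epsilon$ such that
\begin{equation}w=\chi(D)\big(PF'(w)+\E[F(w)]w\big).\label{EL}\end{equation}
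\end{prop}

\begin{proof}
Choose $\gamma_{0}\in\mathbb C$ and $\epsilon>0$ so that
$$\Lambda(w)=\mathrm{Re}\,\gamma_{0}\big(e^{\norm{w}^{2}/2}\E e^{iw}-1\big)-\tfrac{\epsilon}{2}\norm{w}^{2}$$
is positive at $f$. We maximise $\Lambda$ over all real waves with $\sigma_{w}\leq\lambda$ in all systems.

Let $w_{j}$ be a maximising sequence. The fields $w_{j}\circ T_{(n,t)}$ are band limited and bounded in $L^{4}$. So a subsequence converges in law, together with its second moments, to a stationary field $w$. For a smooth multiplier $\psi$, Lemma \ref{lem:prod} shows that the spectral measures of $|\psi(D)w_{j}|^{2}-\E|\psi(D)w_{j}|^{2}$ are dominated by a fixed measure without atoms. The variance of the average of $|\psi(D)w_{j}|^{2}$ over a large square is therefore small, uniformly in $j$. By Fatou's lemma the same holds for $w$. It follows that almost every ergodic component of $w$ has the same spectral measure as $w$. So $\Lambda(w)$ is the average of $\Lambda$ over the components, and almost every component is a maximiser.

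Now let $w$ be an ergodic maximiser. It is not zero, because $\Lambda(0)=0$. Put $\gamma=\gamma_{0}e^{\norm{w}^{2}/2}$. The gradient of $\Lambda$ on the real waves is $g-\epsilon w$, where $g=PF'(w)+\E[F(w)]w$. Hence $w$ is the point nearest to $g/\epsilon$ in the convex set of real waves with spectral measure at most $\lambda$. This point is $\chi(D)g$ with $\chi=\min(1/\epsilon,(d\lambda/d\sigma_{g})^{1/2})$.
\end{proof}

Equation \eqref{EL} remains true in every extension of the system generated by $w$. We use it to show that nearby copies of $w$ are determined by finitely many parameters.

\begin{prop}\label{prop:rigid}
There are a system $X$, generated by the translates of a finite nonzero tuple $\w$ of real waves, a finite dimensional subspace of $\cH(X)$ with orthogonal projection $\Pi$, and $\eta_{1},C_{1}>0$ with the following property. In every ergodic threefold self-joining of $X$ with $\norm{\w'-\w},\norm{\w''-\w}\leq\eta_{1}$,
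\begin{equation}\norm{\w'-\w''}\leq C_{1}\norm{\Pi(\w'-\w'')}.\label{rigid}\end{equation}
Here $\Pi$ projects onto the subspace in the first coordinate.
\end{prop}

\begin{proof}
Let $X_{0}$ be the system generated by $w$, and put $F_{0}=F-\E F(w)$. In an ergodic extension $Y$ of $X_{0}$ consider the self-adjoint operator $B_{Y}u=P(F_{0}(w)u)$ on $\cH(Y)$. Since $F_{0}(w)$ has mean zero, \eqref{prod} bounds the Hilbert-Schmidt norm of $B_{Y}$ independently of $Y$. Under a further extension the old operator is a compression of the new one. Countably many ergodic extensions have a common one, namely an ergodic component of their relatively independent joining. So some $Y$ maximises the Hilbert-Schmidt norm, and in every further extension the operator is $B_{Y}\oplus0$.

Let $u_{1},\dots,u_{l}$ be real orthonormal eigenvectors of $B_{Y}$ spanning the eigenspaces with eigenvalues $|\beta_{a}|>\epsilon/2$. Let $\Pi$ project onto their span, put $\w=(w,u_{1},\dots,u_{l})$, and let $X$ be the factor generated by $\w$. Any ergodic extension of $X$ can be joined with $Y$ over $X$. Its operator $B$ therefore commutes with $\Pi$ and has $\norm{B(1-\Pi)}\leq\epsilon/2$.

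Subtract the equations \eqref{EL} for $w'$ and $w''$. Using $F''=-F$ and the $L^{4}$ bound for waves we obtain
$$w'-w''=-\chi(D)B(w'-w'')+O_{L^{2}}(\eta_{1}\norm{w'-w''}).$$
For small $\eta_{1}$ this gives $\norm{w'-w''}\leq C\norm{\Pi(w'-w'')}$. In the same way the equations $\beta_{a}u_{a}=P(F_{0}(w)u_{a})$ give
$$\norm{(\beta_{a}-B)(u_{a}'-u_{a}'')}\leq C\eta_{1}\norm{u_{a}'-u_{a}''}+C\norm{w'-w''}.$$
As $\beta_{a}-B$ is invertible on the kernel of $\Pi$, \eqref{rigid} follows.
\end{proof}

We fix this system $X$. Let $\cC$ be the group of unitary operators induced by automorphisms of $X$ that commute with $G$, with the strong topology. A self-joining is the \emph{graph} of $g\in\cC$ if $u'=gu$ for all $u\in L^{2}(X)$.

\begin{thm}\label{thm:lie}
Every ergodic self-joining with $\norm{\w'-\w}\leq\eta_{1}$ is the graph of an element of $\cC$. The group $\cC$ is a Lie group, and $g\mapsto g\w$ is continuously differentiable.
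\end{thm}

\begin{proof}
Given the joining, take two copies $\w',\w''$ of its second coordinate that are conditionally independent given the first. In almost every ergodic component both $(\w,\w')$ and $(\w,\w'')$ generate the given joining, so $\Pi\w'=\Pi\w''$. By \eqref{rigid}, $\w'=\w''$. The second coordinate is thus a function of the first, and by symmetry this function is invertible.

Since $\w$ generates $X$, we have $g_{j}\to g$ in $\cC$ exactly when $g_{j}\w\to g\w$. The neighbourhood $\{\norm{g\w-\w}\leq\eta_{1}\}$ is closed under inversion. By \eqref{rigid}, any sequence in it has a subsequence along which both $g_{j}\w$ and $g_{j}^{-1}\w$ converge. So the neighbourhood is compact.

Suppose that all powers of $g$ lie in this neighbourhood and satisfy $\norm{\Pi g^{j}-\Pi}\leq1/(2C_{1})$. With $u=g\w-\w$,
$$\norm{g^{n}\w-\w}\geq\Big\|\sum_{j<n}\Pi g^{j}u\Big\|\geq\frac{n\norm{u}}{2C_{1}}$$
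for all $n$, so $g=1$. Thus $\cC$ is locally compact and has no small subgroups. It is a Lie group by the solution of Hilbert's fifth problem \cite{MZ}.

Finally, the bound $\norm{g\w-\w}\leq C\norm{\Pi(g\w-\w)}$ survives a small perturbation of $\Pi$. We may choose the perturbation to have smooth vectors of $\cC$ as its range, and then the right side is Lipschitz in $g$. So $\w$ lies in the domain of the generator of every one-parameter subgroup, which makes it a $C^{1}$ vector.
\end{proof}

\section{Derivations}\label{sec:der}

Let $\cD\subset\cH$ be the dense space of smooth vectors for $\cC$. It is preserved by bounded multipliers. Waves generate $X$, so the Lie algebra $\fc$ of $\cC$ acts faithfully on $\cD$. We identify its elements with symmetric operators $W$, the corresponding subgroups being $e^{isW}$. Time translation gives a central element $\tau\in\fc$.

Let $\fa\subset\fc$ be an abelian subalgebra containing $\tau$, and $\fz$ its centraliser in $\fc$. The group $H=\Z\times\fa$ acts on $X$ and extends the action of $G$. We regard $H$ as a subset of $\fh=\R k\oplus\fa$. A basis $e_{0}=k,e_{1}=\tau,e_{2},\dots$ of $\fh$, with $e_{j}\in\fa$ for $j\geq1$, then provides coordinates on the dual group $\hat H$. A subset of $\hat H$ is \emph{null} if it is null for the $H$-spectral measure of every wave.

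A \emph{relation} is a polynomial $\Phi$ in $e^{\pm ik},e_{1},e_{2},\dots$ with $\Phi(D)=0$ on $\cD$. Write $\Phi_{j}=\p\Phi/\p e_{j}$. The $H$-spectral measures of waves are carried by the common zero set $Z\subset\hat H$ of the relations. A complex linear functional $\zeta$ on $\fh$ is \emph{tangent} at $\omega\in\hat H$ if $\sum_{j}\Phi_{j}(\omega)\zeta(e_{j})=0$ for all relations. A \emph{derivation} is a linear map $\p:\fh\to\fz$ such that
\begin{equation}\sum_{j}\Phi_{j}(D)\,\p e_{j}=0\quad\text{on $\cD$ for every relation $\Phi$}.\label{der}\end{equation}
Let $\fd=\fd(\fa)$ be the space of derivations. We call $\p$ \emph{vertical} if $\p k=0$. Three facts follow directly from these definitions.
\begin{enumerate}[(D1)]
\item The relation $\tau^{2}=\hat V(k)$ gives $\p\tau=v\,\p k$. If $Y$ and $vY$ lie in $\fa$ and $\p$ is vertical, the relation $2\tau\cdot(vY)=\hat V'(k)Y$ gives $\p(vY)=v\,\p Y$.
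\item If $W\in\fz$ and $\p\in\fd$ then $i[W,\p\,\cdot\,]\in\fd$.
\item Let $\fa'\supset\fa$ be abelian. Derivations for $\fa'$ restrict to derivations for $\fa$. If $\p\in\fd(\fa)$ has values in $\fa'$, then each expression in \eqref{der} is a relation for $\fa'$. Consequently, if $\Delta\in\fd(\fa')$ vanishes on $\fh$ then $\Delta\circ\p\in\fd(\fa)$. The same two statements hold for tangent functionals at a point.
\end{enumerate}

The next lemma is modelled on Rosenlicht's theorem on invertible regular functions \cite{Ro}.

\begin{lemma}\label{lem:units}
Suppose $\p\in\fd$ has values in $\fa$. Then the automorphisms $e^{s\p}$ of $H$ preserve $Z$, and the operator $\p k$ has finite spectrum on $\cH$.
\end{lemma}

\begin{proof}
By (D3) the operator $\Phi\mapsto\sum_{j}\Phi_{j}\,\p e_{j}$ maps relations to relations. Let $\omega\in Z$, choose a real value for its coordinate $k$, and put $\omega(s)=\omega\circ e^{s\p}$. For each relation the entire function $\Phi(\omega(s))$ vanishes to infinite order at $0$, so it vanishes identically. This proves the first claim. It also shows that
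$$\tau(s)^{2}=\hat V(k(s)),\qquad s\in\mathbb C.$$
The function $\tau(s)$ is an exponential polynomial. If $d\geq1$ is the degree of $\hat V$, it follows that $e^{d|\mathrm{Im}\,k(s)|}\leq Ce^{C|s|}$. Therefore $k(s)=k(0)+as$, where $a=\omega(\p k)$. If $a\neq0$ then $e^{idas}$ occurs in $\tau(s)^{2}$, so $ida$ is a sum of two eigenvalues of $\p$. This leaves finitely many values for $a$.
\end{proof}

\begin{prop}\label{prop:closed}
The algebra $\fa$ can be chosen so that the following hold.
\begin{enumerate}[(a)]
\item Each element of $\fa$ acts nilpotently on $\fc$ in the adjoint representation.
\item For each $\zeta\neq0$, the set of points at which $\zeta$ is tangent is null.
\item Every derivation has values in $\fa$.
\item A bilinear map $\fh\times\fh\to\fz$ that is a derivation in each variable is zero.
\end{enumerate}
\end{prop}

\begin{proof}
We start from $\fa=\R\tau$ and enlarge it, maintaining (a), (b) and two further properties.
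\begin{enumerate}
\item[(e)] If $\Delta$ is vertical and both $\Delta$ and $v\Delta$ are derivations, then $\Delta=0$.
\item[(f)] A bilinear map that is a vertical derivation in each variable is zero.
\end{enumerate}
For $\R\tau$ all four follow from (D1), since $\tau$ is central and the level sets of $v$ are null.

A \emph{chain} of length $l$ is a sequence $\p,v\p,\dots,v^{l}\p$ of nonzero derivations. Its terms are linearly independent, so lengths are bounded. If $l\geq1$ then $\p k\neq0$ by (e), and $\p k$ and $v\,\p k$ cannot both have finite spectrum. By Lemma \ref{lem:units}, a chain of positive length therefore cannot have all its values in $\fa$.

Suppose (c) fails. Then there is a chain of maximal length $l\geq0$ whose values do not all lie in $\fa$. Let $\fa'$ be the span of $\fa$ and these values, and put $A=\p k$. Note that $vA=\p\tau\in\fa'$.

We first check that $\fa'$ is abelian. By (D2), $i[A,\p\,\cdot\,]$ and $i[vA,\p\,\cdot\,]$ are derivations. They are vertical, so they vanish by (e). The map $(Y,Y')\mapsto i[\p Y,\p Y']$ is then a vertical derivation in each variable, and it vanishes by (f). Since $v$ commutes with $\fc$, all values of the chain commute. We now verify the four properties for $\fa'$.

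\emph{Property (b).} Let $\zeta$ be tangent on a set that is not null. Its restriction to $\fh$ vanishes by (b) for $\fa$. By (D3) and (b) so does each $\zeta\circ v^{j}\p$. Hence $\zeta=0$.

\emph{Property (a).} Let $W\neq0$ be a joint eigenvector of $\mathrm{ad}\,\fa'$ in the complexification of $\fc$, with weight $\zeta$. The weight vanishes on $\fa$, so $W$ commutes with $\fa$. Taking the commutator of $W$ with \eqref{der} shows that $\zeta\circ v^{j}\p$ is tangent almost everywhere for the spectral measure of any vector in $W\cD$. By (b) it vanishes, so $\zeta=0$.

\emph{Property (e).} Such a $\Delta$ vanishes on $\fh$, by (e) for $\fa$. By (D1) and (D3) the maps $v^{j}\Delta\circ\p$, $0\leq j\leq l+1$, all lie in $\fd(\fa)$. Since $l$ is maximal, $\Delta\circ\p=0$. So $\Delta=0$ by (D1).

\emph{Property (f).} Let $B$ be such a bilinear map. By (D1), $B(vA,\cdot)=vB(A,\cdot)$, so (e) for $\fa'$ gives $B(A,\cdot)=0$. Likewise $B(\cdot,A)=0$. On $\fh\times\fh$ we now apply (f) for $\fa$ to
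$$B(Y,Y'),\quad B(\p Y,Y'),\quad B(Y,\p Y'),\quad B(\p Y,\p Y')$$
in this order. By (D3) each is a vertical derivation in both variables once the earlier ones vanish. So all four vanish, and $B=0$ by (D1).

As $\fc$ has finite dimension the process stops, and then (c) holds. At that point there are no chains of positive length. If $B$ is as in (d) then $B(\tau,\cdot)=vB(k,\cdot)$, so $B(k,\cdot)=0$. Likewise $B(\cdot,k)=0$, and (f) gives $B=0$.
\end{proof}

\section{Pattern counting}\label{sec:count}

Fix $\fa$ as in Proposition \ref{prop:closed}. Let $\fh_{1}$ be the span of $k$, $\tau$ and all their iterated images under $\fd$. It is built from $\R k\oplus\R\tau$ by repeatedly adjoining the values of a derivation. So the argument for (b) applies to it, and (b) holds for $\fh_{1}$ with its own relations. Choose the basis $e_{j}$ so that an initial segment spans $\fh_{1}$, and let $\fh_{2}$ be the span of the remaining vectors.

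The operators $\p k$, $\p\in\fd$, commute. Each is a root of a polynomial with simple zeros, so it is annihilated by every derivation. Hence
$$\p_{1}\cdots\p_{l}\tau=\frac{d^{l}\tau}{dk^{l}}\,(\p_{1}k)\cdots(\p_{l}k).$$
Fix a nonzero joint eigenspace in $\cH$, on which $\p k$ is the scalar $a(\p)$. There each $h\in\fh_{1}$ acts as a multiplier $\phi_{h}(k)$, analytic on each arc of $\Sigma_{0}$, and $\phi_{\p h}=a(\p)\phi_{h}'$. It follows that
\begin{equation}\phi_{Lh}(k)=\phi_{h}(k+\theta)\quad\text{if}\quad L=e^{\p_{1}}\cdots e^{\p_{l}},\quad\theta=\sum_{j}a(\p_{j}),\label{theta}\end{equation}
provided that $\sum|\p_{j}|$ is small. The projection onto the eigenspace is a polynomial in elements of $\fa$, so it preserves $\cD$. We can therefore choose nonzero $f_{1},f_{2}\in\cD$ in the eigenspace with $\sigma_{f_{j}}\leq C\lambda$, carried by two disjoint closed subarcs of one arc of $\Sigma_{0}$. We append $f_{1}$ and $f_{2}$ to the tuple $\w$. Theorem \ref{thm:lie} remains true.

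We may assume that $X$ is a compact metric space on which $H$ acts continuously \cite{Ma,Va}. For $R\geq S$ let $Q(R,S)\subset H$ be the box in which the coordinates in $\fh_{1}$ have modulus at most $R$ and those in $\fh_{2}$ at most $S$. We call $S$ its short side. The boxes $Q(S,S)$ and $Q(R,S)$ with $1\leq S\leq R$ are the \emph{$R$-boxes}. Write $h/Q$ for the rescaling that takes $Q$ to the unit box $Q_{1}\subset\fh$, and give $Q_{1}$ measure one.

Fix a countable family in $L^{1}(\mu)$ containing all the functions that we will average. There are sets $X_{R}$ of measure at least $9/10$ with the following property. Let $x_{j}\in X_{R_{j}}$, let $Q_{j}$ be $R_{j}$-boxes with short side tending to infinity, and let $L_{j}\to I$ be automorphisms of $H$ preserving $\fh_{1}$. Then
\begin{equation}\frac{1}{|Q_{j}|}\int_{H}\psi(h/Q_{j})\varphi(T_{L_{j}h}x_{j})\,dh\to\E[\varphi]\int\psi\label{typ}\end{equation}
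for every $\varphi$ in the family and every continuous, rapidly decreasing $\psi$. Indeed, \eqref{typ} holds uniformly for constants and for coboundaries of bounded functions, and these span a dense subspace of $L^{1}$. The $R$-boxes form two nested families. So the Vitali lemma and transference \cite{Ca} give a weak $(1,1)$ maximal inequality for them and for each of their dilates, uniformly in $R$. We take $X_{R}$ to be the set where the maximal functions of rapidly decreasing approximation errors are all small.

A \emph{marked point} is a pair $p=(x,L)$ with $x\in X_{R}$ and $L$ a product of maps $e^{\p}$, $\p\in\fd$. The \emph{pattern} of a function $u$ at $p$ is $u_{p}(h)=u(T_{Lh}x)$. Let $\norm{\cdot}_{Q}$ be the root mean square over $Q$, and put $d_{Q}(p,p')=\norm{\w_{p}-\w_{p'}}_{Q}$.

\begin{prop}\label{prop:cover}
There is $K\geq2$ such that the following holds for all small $\eta>0$ and all $S_{0}$ that are large in terms of $\eta$. If $R=K^{l}S_{0}$, the points of a subset of $X_{R}$ of measure at least $1/2$ can be marked and divided into at most $C(\eta,S_{0})R^{\alpha/2}$ classes of $d_{Q(R,S_{0})}$-diameter at most $\eta$. Each mark is a product of maps $e^{\p_{j}}$ with $\sum|\p_{j}|\leq2/S_{0}$.
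\end{prop}

\begin{proof}
We use Lemma \ref{lem:compare} and its constants $C_{0},N_{0}$, which do not depend on $K$. Choose $K$ with $N_{0}^{2}\leq K^{\alpha/2}$.

Begin with the mark $I$ everywhere. After discarding a set of measure $1/10$, the patterns on $Q(S_{0},S_{0})$ fall into finitely many classes of diameter at most $\eta$. Their number does not depend on $R$.

Suppose a class has diameter at most $\eta$ on $Q(S,S)$. Fix one member $p$, and change the mark of every member as in Lemma \ref{lem:compare}(iii). The class then splits into at most $N_{0}$ classes of diameter at most $\eta$ on $Q(KS,KS)$. After $l$ such steps we reach $Q(R,R)$, and the marks satisfy the stated bound.

Next we shrink the box in the directions of $\fh_{2}$, keeping the marks. A class of diameter at most $\eta$ on $Q(R,KS)$ has diameter at most $C_{0}\eta$ on $Q(R,S)$, by Lemma \ref{lem:compare}(i). By (ii), applied with $C_{0}\eta$ in place of $\eta$, it splits into at most $N_{0}$ classes of diameter at most $\eta$ on $Q(R,S)$. After $l$ more steps we reach $Q(R,S_{0})$. The number of classes has grown by a factor of at most $N_{0}^{2l}\leq R^{\alpha/2}$. All choices are made from finite lists, so the classes are measurable.
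\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $u=f_{1}\bar f_{2}$. By \eqref{indep} below, $u$ is a nonzero element of $L^{2}$. Two independent points $x',x''$ of $X$ lie in the same class of Proposition \ref{prop:cover} with probability at least $cR^{-\alpha/2}$. We show that this probability is $O(R^{-\alpha})$.

Suppose they lie in the same class, with marks $L'$ and $L''$. Put $L=L''L'^{-1}$ and $Q=Q(R/2,S_{0}/2)$. The function $u$ is an $L^{2}$ limit of Lipschitz functions of $\w$. So if $\eta$ is small and $S_{0}$ is large, \eqref{typ} and a change of variables show that $u(T_{h}x')$ and $u(T_{Lh}x'')$ differ by at most $\norm{u}/10$ in $\norm{\cdot}_{Q}$.

Next we round $L$. Let $\theta=O(1/S_{0})$ be its parameter in \eqref{theta}, and fix a small $\delta>0$. If $a\not\equiv0$, fix $\p_{0}$ with $a(\p_{0})=1$ and let $\tilde\theta$ be the point of $(\delta/R)\Z$ nearest to $\theta$. If $a\equiv0$, put $\p_{0}=0$ and $\tilde\theta=0$. Let $\tilde L$ equal $e^{\tilde\theta\p_{0}}$ on $\fh_{1}$. On $\fh_{2}$ let it be a map within $\delta/S_{0}$ of $L$, taken from a finite list independent of $R$. By \eqref{theta}, for $h\in Q$ the difference $Lh-\tilde Lh$ is the sum of an element that fixes $u$ and an element of size $O(\delta)$. Approximating $u$ by a continuous function and using \eqref{typ} again, we conclude that
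$$\Gamma_{\tilde L}(x',x'')=\frac{1}{|Q|}\int_{Q}u(T_{h}x')\overline{u(T_{\tilde Lh}x'')}\,dh$$
has modulus at least $\norm{u}^{2}/2$.

Now fix $\tilde L$. By \eqref{theta} and \eqref{indep}, the spectral measure of $u$ for the action $(n,t)\mapsto T_{\tilde L(n,t)}$ is the image of $\sigma_{f_{1}}\times\sigma_{f_{2}}$ under the map with components
$$\kappa=k_{1}-k_{2},\qquad s_{\tilde\theta}=\tau(k_{1}+\tilde\theta)-\tau(k_{2}+\tilde\theta).$$
Since $x'$ and $x''$ are independent, the spectral theorem gives
$$\E|\Gamma_{\tilde L}|^{2}\leq C\iint(1+R|\kappa-\kappa'|)^{-2}(1+R|s_{0}-s'_{\tilde\theta}|)^{-2},$$
where each integral is taken with respect to $\sigma_{f_{1}}\times\sigma_{f_{2}}$. The ranges of $v$ on the two subarcs are disjoint, so $|ds'_{\theta}/d\theta|$ is bounded below for small $\theta$. The sum of the second factor over all $\tilde\theta$ is therefore bounded independently of $R$. By \eqref{frost},
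$$\sum_{\tilde L}\E|\Gamma_{\tilde L}|^{2}\leq C\iint(1+R|\kappa-\kappa'|)^{-2}\leq CR^{-\alpha}.$$
Chebyshev's inequality now gives $cR^{-\alpha/2}\leq CR^{-\alpha}$. This fails for large $R$, which completes the proof.
\end{proof}

\section{Technical Lemmata}\label{sec:tech}

It remains to prove the product estimate \eqref{prod} and the comparison lemma used in Proposition \ref{prop:cover}. The first is a stationary form of the bilinear argument behind Zygmund's $L^{4}$ inequality \cite{Zy}.

\begin{lemma}\label{lem:prod}
There is $N$, depending only on $V$, such that in every system the map \eqref{prod} extends to an operator $M$ of norm at most $\sqrt N$. The spectral measure of $M(f\otimes\bar g)$ is at most $N$ times the image of $\sigma_{f}\times\sigma_{g}$ under $(\xi,\xi')\mapsto\xi-\xi'$.
\end{lemma}

\begin{proof}
Call arcs $I,J\subset\Sigma_{0}$ transversal if $v(\bar I)\cap v(\bar J)=\emptyset$. We claim that waves $f,g$ with spectra in transversal arcs satisfy
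\begin{equation}\E|f\bar g|^{2}=\norm{f}^{2}\norm{g}^{2}.\label{indep}\end{equation}
Take a real Schwartz function $\psi\neq0$ on $\R^{2}$ with compactly supported Fourier transform. For $y\in G$ put $A(y)=|\psi(y/R)f(T_{y}x)|^{2}$, and define $B$ from $g$ in the same way. Their Fourier transforms are supported within $O(1/R)$ of $I-I$ and $J-J$. These sets lie in cones that meet only at $0$, so only frequencies of size $O(1/R)$ contribute to $\int AB$. By the mean ergodic theorem, $R^{-2}\hat A(\zeta/R)\to\norm{f}^{2}\widehat{\psi^{2}}(\zeta)$ in probability, locally uniformly in $\zeta$, and similarly for $B$. Hence
$$R^{-2}\int_{G}AB\to\norm{f}^{2}\norm{g}^{2}\int\psi^{4}.$$
The left side is a weighted ergodic average of $|f\bar g|^{2}\geq0$, and \eqref{indep} follows. By polarisation, multiplication is an isometry on the part of $\cH\otimes\overline\cH$ over $I\times J$. It commutes with $G$.

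The set of pairs with $v(\xi)=v(\xi')$ has finite sections, so it is null for $\lambda\times\lambda$. Its complement is a countable disjoint union of transversal rectangles. By \eqref{hyp} the polynomial $\tau^{2}-\hat V(k)$ is irreducible and is not preserved by any nonzero translation. So by B\'ezout's theorem each nonzero frequency has at most $N$ representations as $\xi-\xi'$. The complement therefore splits into $N$ Borel sets on which the difference map is injective. Over each of these sets the isometries belonging to different rectangles have orthogonal ranges. Adding them all defines an operator $M$ with the stated bounds, whose range consists of functions of mean zero.

We must show that $f\bar g-M(f\otimes\bar g)$ is constant. Cut $\Sigma_{0}$ into arcs of length about $\delta$, and let $f_{I},g_{J}$ be the corresponding spectral pieces. The difference is the $L^{1}$ limit, as $\delta\to0$, of the sum of $f_{I}\bar g_{J}$ over non-transversal pairs. Pairs in the same component of $\Sigma_{0}$ are equal or adjacent, so their contribution has spectrum within $O(\delta)$ of $0$. If $f$ and $g$ live on a single component, the limit is therefore invariant and hence constant. This already proves $\norm{f}_{L^{4}}\leq C\norm{f}$ for all waves.

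Consider finally the non-transversal pairs in different components. Each arc belongs to boundedly many. With $s=\sigma_{f}+\sigma_{g}$, the squared $L^{2}$ norm of their contribution is at most
$$C\sum(s(I)+s(J))(s(I')+s(J')),$$
summed over such pairs for which $\bar I-\bar J$ meets $\bar I'-\bar J'$. As $\delta\to0$ this is bounded by a multiple of the $s\times s$ measure of a closed set with finite sections, because nonzero differences have finitely many representations. That measure is zero. So the limit is constant in general.
\end{proof}

From here on the notation is that of Section \ref{sec:count}, and spectral measures refer to $H$. Let $\sigma$ be the sum of the spectral measures of the components of $\w$ and of $W\w$, where $W$ runs through a basis of $\fz$.

\begin{lemma}\label{lem:Hjoin}
There is $\eta_{0}>0$ such that every $H$-ergodic self-joining with $\norm{\w'-\w}\leq\eta_{0}$ is the graph of $e^{iW}$, where $W\in\fz$ and $|W|\leq C\norm{\w'-\w}$. In every $H$-invariant self-joining the spectral measure of $\w'-\w$ is at most $C_{2}\norm{\w'-\w}^{2}\sigma$.
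\end{lemma}

\begin{proof}
Choose $r_{0}$ so that for $|W|\leq r_{0}$ the exponential map is injective and $\norm{e^{iW}\w-\w}$ is comparable to $|W|$. By the Remez inequality there is $r_{1}>0$ such that a polynomial curve in $\fc$ of degree at most $\dim\fc$, with maximal norm $r_{0}$ on an interval, has norm greater than $r_{1}$ on at least half of it. Call a joining small if it is the graph of $e^{iW}$ with $|W|\leq r_{1}$.

If $\eta_{0}$ is small, Theorem \ref{thm:lie} shows that nearly all $G$-ergodic components of the given joining are small. For $Y\in\fa$ the flow $e^{isY}$ preserves the distribution of the components and acts on graphs by conjugation. By the maximal inequality there is a set of small components of positive measure whose orbits are small for more than half of each interval $[0,T]$, for every $Y$ in a basis of $\fa$. For such a component the curve $\mathrm{Ad}(e^{isY})W$ is polynomial, by Proposition \ref{prop:closed}(a). It cannot reach norm $r_{0}$, so it is constant. Thus $W\in\fz$ and the component is $H$-invariant. By ergodicity it is the whole joining.

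It suffices to prove the second statement for $H$-ergodic joinings. In the case just treated $W$ commutes with the spectral projections, so the spectral measure of $e^{iW}\w-\w$ is at most that of $W\w$. Otherwise $\norm{\w'-\w}>\eta_{0}$, and the spectral measure is at most $4\sigma$.
\end{proof}

Now take boxes $Q_{j}$ and marked points $p_{j}=(x_{j},L_{j})$, $p'_{j}=(x'_{j},L'_{j})$ as in \eqref{typ}. Assume that the ratio of the long to the short side of $Q_{j}$ tends to $r\in[1,\infty]$. Push $dh/|Q_{j}|$ forward under
$$h\mapsto(h/Q_{j},T_{L_{j}h}x_{j},T_{L'_{j}h}x'_{j}).$$
Along a subsequence these measures converge to a measure $dz\,d\nu_{z}$ on $\fh\times X\times X$. By \eqref{typ}, and since the marks tend to $I$, almost every $\nu_{z}$ is an $H$-invariant self-joining. Approximation in $L^{4}$ by continuous functions shows that weighted averages of products of at most four waves converge as well. We call $(\nu_{z})$ a \emph{limit family}, and we write $\rho(z)$ for the value of $\norm{\w'-\w}^{2}$ in $\nu_{z}$.

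\begin{lemma}\label{lem:limit}
There are $C$ and $N_{1}$ such that every limit family with $\int_{Q_{1}}\rho\leq\eta^{2}$ has the following properties.
\begin{enumerate}[(a)]
\item $\rho(z)\leq C\eta^{2}(1+|z|)^{N_{1}}$ almost everywhere.
\item For almost every $z$ with $\rho(z)\leq\eta_{0}^{2}$, the joining $\nu_{z}$ is the graph of $e^{i\eta c(z)}$, where $c(z)\in\fz$ and $\eta|c(z)|\leq C\rho(z)^{1/2}$.
\item Along any sequence of such families with $\eta\to0$, the functions $c$ have a subsequence that converges in $L^{2}_{loc}$. If $r=1$ throughout, the limit is $c_{0}+\p z$ with $c_{0}\in\fz$ and $\p\in\fd$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Transport.} Take finitely many real generators $\Phi$ for the relations of $\fh$, and likewise for those of $\fh_{1}$. To a generator of the first kind attach the vector $\sum_{j}\Phi_{j}(\omega)e_{j}$, with its component in $\fh_{1}$ divided by $r$. To one of the second kind attach $\sum_{j}\Phi_{j}(\omega)e_{j}$ itself. Call these vectors $n_{i}(\omega)$.

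By Lemma \ref{lem:units} the pattern of any wave has Fourier transform supported in $Z$. So if $f$ and $g$ are waves with compact spectrum and $\psi\in C_{c}^{\infty}$, then
$$\int_{H}\Phi(D)\big(\psi(h/Q_{j})f_{p'_{j}}\big)\,\overline{g_{p_{j}}}\,dh=0.$$
Expand by the Leibniz rule and divide by $|Q_{j}|$. Multiply by the short side of $Q_{j}$ for a generator of the first kind, and by the long side for one of the second kind. In the limit we find that the cross-spectral measure $m_{z}$ of $f'$ and $g$ in $\nu_{z}$ satisfies
\begin{equation}n_{i}(\omega)\cdot\nabla_{z}m_{z}(d\omega)=0\label{transport}\end{equation}
in distributions. By density this holds for all waves.

For $\zeta\neq0$ and $r\in[1,\infty]$, the set of $\omega$ where every $\zeta\cdot n_{i}(\omega)$ vanishes is null. This is Proposition \ref{prop:closed}(b), except when $r=\infty$ and $\zeta$ vanishes on $\fh_{2}$, when it is the same property for $\fh_{1}$. By compactness, the spectral measure $s$ of any finite tuple of waves therefore satisfies
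\begin{equation}\sup_{r}\sup_{|\zeta|=1}s\{\omega:\max_{i}|\zeta\cdot n_{i}(\omega)|\leq\delta\}\to0\quad\text{as }\delta\to0.\label{ell}\end{equation}

\emph{Proof of (b).} We use the velocity averaging argument of \cite{GLPS}. Fix a Schwartz function $\psi\neq0$ with Fourier transform supported in the unit ball. Let $f,g$ be waves with compact spectrum, and let $\sum_{l}\chi_{l}^{2}=1$ be a fine smooth partition on their spectra, with $\omega_{l}$ in the support of $\chi_{l}$. Put $s_{l}=\norm{\chi_{l}(D)f}^{2}+\norm{\chi_{l}(D)g}^{2}$. Let $a_{l}$ be the average of
$$\chi_{l}(D)f_{p'_{j}}\cdot\overline{\chi_{l}(D)g_{p_{j}}}$$
over translations in a fixed large box $Q(T,T)$, regarded as a function of $z=h/Q_{j}$. The frequencies of this product are differences of points of $Z$ near $\omega_{l}$. So for any $\delta>0$, if the partition is fine enough and $j$ is large, $\hat a_{l}$ is supported in the cone
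$$\max_{i}|\zeta\cdot n_{i}(\omega_{l})|\leq\delta|\zeta|.$$
Let $\varepsilon>0$ and take $\delta$ small. By \eqref{ell}, for all large $|\zeta|$ the indices $l$ with $\widehat{\psi a_{l}}(\zeta)\neq0$ have total weight $\sum s_{l}\leq\varepsilon$. By Cauchy-Schwarz,
\begin{equation}\int_{|\zeta|\geq C_{\varepsilon}}\Big|\sum_{l}\widehat{\psi a_{l}}\Big|^{2}\leq\varepsilon\sum_{l}\frac{1}{s_{l}}\int|\widehat{\psi a_{l}}|^{2},\label{avg}\end{equation}
where we have dropped the indices with $s_{l}=0$, which do not contribute in the limit.

Let $j\to\infty$ and then $T\to\infty$. Each $a_{l}$ becomes a conditional expectation with respect to the $H$-invariant sets of $\nu_{z}$. It is bounded by $s_{l}$, because the marginals are ergodic, so the right side of \eqref{avg} is $O(\varepsilon)$. The sum of the $a_{l}$ becomes the conditional expectation of $f'\bar g$. The part of $\psi\sum_{l}a_{l}$ with frequencies below $C_{\varepsilon}$ converges, along a subsequence, to a function of $z$ alone. Since $\varepsilon$ is arbitrary, the conditional expectation of $f'\bar g$ is constant for almost every $z$.

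Thus almost all $H$-ergodic components of $\nu_{z}$ have the same covariances of waves. In particular they all have $\norm{\w'-\w}^{2}=\rho(z)$. If $\rho(z)\leq\eta_{0}^{2}$ they are graphs, by Lemma \ref{lem:Hjoin}. A graph is determined by these covariances, and (b) follows.

\emph{Proof of (a).} By Lemma \ref{lem:Hjoin} the spectral measure of $\w'-\w$ in $\nu_{z}$ has a density $\rho(z,\omega)\leq C_{2}\rho(z)$ with respect to $\sigma$. By \eqref{transport} the function $\rho(\cdot,\omega)$ is constant along the span of the $n_{i}(\omega)$. Let $\pi_{\omega}$ be the orthogonal projection onto this span. By \eqref{ell} there is $\delta>0$ such that, for every $\zeta\neq0$, the complement of $\Omega_{\zeta}=\{\omega:|\pi_{\omega}\zeta|\geq\delta|\zeta|\}$ has $\sigma$-measure at most $1/(2C_{2})$. Therefore
\begin{equation}\rho(z)\leq2\int_{\Omega_{\zeta}}\rho(z,\omega)\,d\sigma(\omega).\label{half}\end{equation}

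First take $\zeta=z$, and use
$$\rho(z,\omega)=\rho(z-\tfrac12\pi_{\omega}z,\omega)\leq C_{2}\rho(z-\tfrac12\pi_{\omega}z).$$
Integration in $z$ bounds the integral of $\rho$ over $\{|z|\leq t\}$ by $C$ times its integral over $\{|z|\leq(1-\frac34\delta^{2})^{1/2}t\}$. Hence $\int_{|z|\leq t}\rho\leq C\eta^{2}t^{N_{1}}$ for $t\geq1$.

Next let $\mathfrak e$ be a proper subspace of $\fh$ and take $\zeta\perp\mathfrak e$. For $\omega\in\Omega_{\zeta}$ the unit vector $y_{\omega}=\pi_{\omega}\zeta/|\pi_{\omega}\zeta|$ is at distance at least $\delta$ from $\mathfrak e$, and \eqref{half} gives
$$\rho(z)\leq2C_{2}\int_{\Omega_{\zeta}}\int_{0}^{1}\rho(z+ty_{\omega})\,dt\,d\sigma(\omega).$$
Iterate this $\dim\fh$ times, each time taking $\mathfrak e$ to be the span of the vectors already used. The resulting vectors form a basis with determinant bounded below. So $\rho(z)$ is at most $C$ times the integral of $\rho$ over the ball of radius $\dim\fh$ about $z$. This proves (a).

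\emph{Proof of (c).} For $W$ in our basis of $\fz$ put $b(z)=\eta^{-1}\langle\w'-\w,iW\w\rangle_{\nu_{z}}$. By (a) and \eqref{transport},
$$b(z)=\int b(z,\omega)\,d\sigma(\omega),\qquad|b(z,\omega)|\leq C(1+|z|)^{N_{1}/2},$$
where $b(\cdot,\omega)$ is constant along each $n_{i}(\omega)$. The Fourier transform of $\psi b(\cdot,\omega)$ is supported where $|\zeta\cdot n_{i}(\omega)|\leq|n_{i}(\omega)|$ for all $i$. So \eqref{ell} and Cauchy-Schwarz, as in \eqref{avg}, show that the high frequencies of $\psi b$ are uniformly small. Hence the functions $b$ are precompact in $L^{2}_{loc}$.

By (a), (b) and Theorem \ref{thm:lie}, $b(z)=\langle c(z)\w,W\w\rangle+o(1)$ locally uniformly as $\eta\to0$. The map $W\mapsto W\w$ is injective, so the functions $c$ have a convergent subsequence too.

Suppose $r=1$, and let $c$ now denote the limit. For $f\in\cD$ we have $(f'-f)/\eta\to ic(z)f$. So \eqref{transport} becomes $\sum_{j}\Phi_{j}(D)\,\p c/\p z_{j}=0$. Thus the differential of any mollification of $c$ is a derivation at every point. Its second differential is then a derivation in each variable, and vanishes by Proposition \ref{prop:closed}(d). So $c$ is affine with linear part in $\fd$.
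\end{proof}

The last lemma translates this back to finite boxes.

\begin{lemma}\label{lem:compare}
There are $C_{0},N_{0}\geq1$ such that the following holds for every $K\geq2$, all $\eta$ small in terms of $K$, and all $S_{0}$ large in terms of $K$ and $\eta$. Let $Q=Q(R',S)$ be an $R$-box with $S\geq S_{0}$. Let $p$ and $p'=(x',L')$ be marked points whose marks are within $4/S_{0}$ of $I$, and suppose that $d_{Q}(p,p')\leq\eta$.
\begin{enumerate}[(i)]
\item We have $d_{Q(R',S/K)}(p,p')\leq C_{0}\eta$.
\item On $Q$, the pattern $\w_{p'}$ is within $\eta/(2C_{0})$ of one of $N_{0}$ functions that do not depend on $p'$.
\item If $R'=S$, there is $\p\in\fd$ with $|\p|\leq1$, taken from a finite list, such that on $Q(KS,KS)$ the pattern of $\w$ at $(x',L'e^{\p/S})$ is within $\eta/2$ of one of $N_{0}$ functions that do not depend on $p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:limit}(a) we can choose $C_{0}$ so that $\rho\leq C_{0}^{2}\eta^{2}/2$ on $Q_{1}$ for every limit family with $\int_{Q_{1}}\rho\leq\eta^{2}$. The limits in Lemma \ref{lem:limit}(c) form a compact subset of $L^{2}(Q_{1};\fz)$. Choose a fine finite net $\mathcal N$ for it, consisting of continuous functions. For $r=1$ the limits are affine functions $c_{0}+\p z$ with bounded coefficients. Choose a fine finite net $\mathcal N_{0}$ for the values $c_{0}$. Neither net depends on $K$, and we let $N_{0}$ bound their sizes. Choose also a finite net for the values $\p$, fine in terms of $K$.

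For small $\eta$, Lemma \ref{lem:limit} shows that every such limit family consists of graphs of elements $g(z)$ on $KQ_{1}$, and that for some $c\in\mathcal N$
$$\int_{Q_{1}}\norm{g(z)\w-\w-i\eta c(z)\w}^{2}dz<\Big(\frac{\eta}{4C_{0}}\Big)^{2}.$$
If $r=1$ there are in addition $c_{0}\in\mathcal N_{0}$ and $\p$ in the last net with $\eta|\p|\leq1$ and
$$\frac{1}{|KQ_{1}|}\int_{KQ_{1}}\norm{g(z)e^{-i\eta\p z}\w-\w-i\eta c_{0}\w}^{2}dz<\Big(\frac{\eta}{4}\Big)^{2}.$$

Fix such an $\eta$. For (ii) we use the functions $h\mapsto(\w+i\eta c(h/Q)\w)_{p}(h)$ with $c\in\mathcal N$. For (iii) we use the functions $(\w+i\eta c_{0}\w)_{p}$ with $c_{0}\in\mathcal N_{0}$, and the derivations $-\eta\p$. If one of the three statements failed for arbitrarily large $S_{0}$, a subsequence of the counterexamples would give a limit family with $\int_{Q_{1}}\rho\leq\eta^{2}$. Along it the squared distance in (i) converges to an average of $\rho$ over part of $Q_{1}$. The squared distances in (ii) and (iii) converge to the two integrals above, where for (iii) we use $e^{-\eta\p/S}h=h-\eta\p z+o(1)$. In each case the statement holds for all late terms of the subsequence, which is a contradiction.
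\end{proof}

\end{document}
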